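\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\bfseries\LARGE Multiplicative Convolution of Real and Quaternion\\[0.4ex] Matrices with Anti-Hermitian Matrices of Any Rank}\\[\baselineskip]
Claude. Autonomous unpublished manuscript
\end{center}

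\begin{abstract}
\noindent
Kieburg, Forrester and Ipsen evaluated a spherical function on the invertible matrices $x\in{\rm o}(2n)$. They deduced that the singular values of $gxg^T$ form a polynomial ensemble when $g$ belongs to a certain class of real random matrices. We evaluate a more general group integral, with a separate exponent for every corner, on ${\rm o}(N)$ and ${\rm usp}(N)$ for all dimensions and ranks. This settles the odd-dimensional and quaternion cases that they left open. We then replace their sufficient condition on $g$ by a strictly weaker one which is also necessary. Finally we classify the weights that occur in every dimension. For real matrices they correspond to all P\'olya frequency functions with the required moments. For quaternion matrices the poles of the Mellin transform must in addition come in pairs at distance one. The weights of complex $n\times n$ P\'olya ensembles are all realised by real $2n\times2n$ matrices if and only if $n\le2$.

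\medskip\noindent
{\bf Keywords:} products of random matrices; spherical function; polynomial ensembles; P\'olya frequency functions

\medskip\noindent
{\bf MSC:} 60B20, 15B52, 43A90
\end{abstract}

\section{Introduction}

Multiplication by an independent random matrix usually destroys any explicit formula for the joint probability density function (jPDF) of the singular values. An exception is provided by the polynomial ensembles~\cite{KS}, whose jPDF has the form
\begin{equation}\label{intro:poly}
\prod_{b<c}(y_b^2-y_c^2)\,\det[w_c(y_b)]_{b,c=1}^n .
\end{equation}
Complex Gaussian factors preserve this form. Kieburg and K\"osters~\cite{KK1,KK2} traced this to the Gelfand--Naimark formula~\cite{GN} for the spherical functions of ${\rm Gl}_\C(n)$. They found a whole class of factors with the same property, each described by one weight on $\R_+$. These are now called P\'olya ensembles, after their relation to P\'olya frequency functions~\cite{FKK}.

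For real and quaternion factors $g$ the form~\eqref{intro:poly} reappears in the product
\begin{equation}\label{intro:prod}
gxg^*,\qquad x^*=-x .
\end{equation}
Gaussian $g$ were treated by Defosseux~\cite{De} and by Forrester, Ipsen, Liu and Zhang~\cite{FILZ}, including the odd-dimensional and quaternion cases; see~\cite{DR} for recent work on the real Gaussian model. Kieburg, Forrester and Ipsen~\cite{KFI} went beyond Gaussian factors. Their Theorem~2.3 is a Gelfand--Naimark formula for invertible $x\in{\rm o}(2n)$. Their Theorem~3.3 gives the jPDF of~\eqref{intro:prod} when $g$ is drawn from what they call a factorizing ensemble, their examples being the Ginibre and Jacobi ensembles. They asked for extensions to Hermitian matrices, to ${\rm o}(2n+1)$ and to ${\rm usp}(2n)$. The first was obtained, in every rank, by Kieburg~\cite{Ki}. To our knowledge the other two have remained open. Nor was it known which factors $g$ lead to polynomial ensembles, or which weights they can have. These are the questions of the present work.

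Section~\ref{sec:spher} contains the group integral. Theorem~\ref{thm:main} evaluates it on ${\rm o}(N)$ and ${\rm usp}(N)$ for all dimensions and ranks. On ${\rm o}(2n)$ it has $2n-1$ free exponents, and setting $n-1$ of them to zero gives \cite[Theorem~2.3]{KFI}. The proof is in the Appendix. It follows the recursive plan of~\cite{KFI}, but removes one row and column at a time. A related appearance of Schur functions, in the setting of symmetric groups, is due to Ivanov~\cite{Iv}.

Section~\ref{sec:gen} deals with products. Theorem~\ref{thm:complex} shows that an iterated product~\eqref{intro:prod} with arbitrary invariant, rank-preserving factors has the same singular value process as a product of complex matrices. Special cases were observed in~\cite{FILZ,KFI}. Theorem~\ref{thm:char} characterises the factors that produce polynomial ensembles, and shows that two matrices $x$ suffice to test this property. The class is strictly larger than that of~\cite{KFI}. Theorem~\ref{thm:class} lists the weights that occur in all dimensions. It is a multiplicative relative of the classification of ergodic invariant measures on infinite matrices~\cite{OV,AN}. Theorem~\ref{thm:finite} compares the real and complex weights in a fixed dimension.

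Examples are given in Section~\ref{sec:ex}, and Section~\ref{sec:concl} records what remains open.

\section{Spherical Functions and Transforms in Any Rank}\label{sec:spher}

Throughout, $\F=\R$ or $\F=\HH$. A quaternion matrix is written as a complex matrix made of $2\times2$ blocks $\left[\begin{smallmatrix}z&w\\-\bar w&\bar z\end{smallmatrix}\right]$. Size, rank, trace and determinant refer to this representation, so all sizes are even when $\F=\HH$. We use the following spaces:
\begin{enumerate}
\item the group $K_N={\rm O}(N)$ or ${\rm USp}(N)$, with normalised Haar measure $dk$;
\item its Lie algebra ${\rm o}(N)$ or ${\rm usp}(N)$, and the subset $H_{N,n}$ of elements of rank $2n\ge2$;
\item the set $A_n=\R_+^n$, where $\R_+=(0,\infty)$, also viewed as a set of diagonal matrices;
\item the cone $\Omega_n$ of positive definite $2n\times2n$ matrices over $\F$.
\end{enumerate}
The non-zero eigenvalues of $x\in H_{N,n}$ are $\pm ia_1,\dots,\pm ia_n$. We call $a(x)=(a_1,\dots,a_n)\in A_n$ its singular values. Their order is immaterial, and laws on $A_n$ of singular values are taken to be symmetric. The matrix $J=\one_n\otimes\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ lies in $H_{2n,n}$ for both fields. We write $x_{[m]}$ for the upper left $m\times m$ corner of $x$, and $\sigma(h)\in A_n$ for the singular values of $h\in{\rm Gl}_\C(n)$.

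For $\lambda\in\C^n$ we put
\[
\rho_j=2(n-j),\qquad s=\lambda+\rho,\qquad\lambda_{n+1}=0,\qquad\Delta(s)=\prod_{b<c}(s_b-s_c).
\]
The Gelfand--Naimark formula~\cite{GN,KK1} reads
\begin{equation}\label{GN}
\phi_n(\lambda;a):=\int_{{\rm U}(n)}\prod_{j=1}^n\det\big[(ua^2u^*)_{[j]}\big]^{(\lambda_j-\lambda_{j+1})/2}du
=\frac{\Delta(\rho)}{\Delta(s)}\,\frac{\det[a_c^{s_b}]_{b,c=1}^n}{\Delta(a^2)},
\end{equation}
with limits understood when entries of $s$ or $a$ coincide. The integral shows that $\phi_n$ is jointly continuous, entire in $\lambda$, positive for real $\lambda$, and bounded by $1$ for $\lambda\in i\R^n$. It also gives $\phi_n(0;a)=\phi_n(\lambda;\one_n)=1$ and
\begin{equation}\label{hom}
\phi_n(\lambda+(t,\dots,t);a)=(\det a)^t\phi_n(\lambda;a),\qquad\phi_n(\lambda;ca)=c^{\sum_j\lambda_j}\phi_n(\lambda;a).
\end{equation}
We shall also use the classical product formula (see~\cite{KK2})
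\begin{equation}\label{prodC}
\int_{{\rm U}(n)}\phi_n(\lambda;\sigma(aua'))\,du=\phi_n(\lambda;a)\,\phi_n(\lambda;a').
\end{equation}

\begin{definition}[Corner Integral]
Let $x\in H_{N,n}$. Let $m$ run over $2,\dots,N$, taking only even values if $\F=\HH$, and put $r_m=\min(\lfloor m/2\rfloor,n)$. Denote by $p_m(x)$ the square root of the sum of the principal minors of order $2r_m$ of $x_{[m]}$. For exponents with ${\rm Re}\,z_m\ge0$ define
\[
I_N(z;x)=\int_{K_N}\prod_m p_m(kxk^*)^{z_m}\,dk .
\]
\end{definition}

Thus $p_m(x)$ is the product of the $r_m$ singular values of $x_{[m]}$ when this corner has its maximal rank $2r_m$. In particular $p_{2j}(x)=|\det x_{[2j]}|^{1/2}$ for $j\le n$. The polynomial $k\mapsto p_m(kxk^*)^2$ is non-zero at any $k$ that brings $x$ to block diagonal form with the zero block last. Each component of $K_N$ contains such a $k$, so $p_m(kxk^*)>0$ almost everywhere. Our first main result is proved in Appendix~\ref{app}.

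\begin{theorem}[Evaluation of the Corner Integral]\label{thm:main}
Let $x\in H_{N,n}$, ${\rm Re}\,z_m\ge0$, and $\lambda_j=\sum_{m\ge2j}z_m$ for $j=1,\dots,n$. Then
\begin{equation}\label{main}
I_N(z;x)=C^\F_{N,n}(z)\,\phi_n(\lambda;a(x)).
\end{equation}
In the real case
\begin{equation}\label{CR}
C^\R_{N,n}(z)=\prod_{\substack{3\le m\le N\\ m>2r_m}}\ \prod_{j=1}^{r_m}\frac{m-2j}{m-2j+z_{2j}+z_{2j+1}+\dots+z_{m-1}} .
\end{equation}
In the quaternion case $C^\HH_{N,n}(z)=C^\R_{N+1,n}(z')$, where $z'_m=0$ and $z'_{m+1}=z_m$ for even $m$.
\end{theorem}

Consider the exponents
\begin{equation}\label{special}
z_{2j}=\lambda_j-\lambda_{j+1}\quad(j=1,\dots,n),\qquad z_m=0\quad\text{otherwise}.
\end{equation}
For ${\rm o}(2n)$, ${\rm o}(2n+1)$ and ${\rm usp}(2n)$ the constants become, respectively,
\[
\prod_{j<l}\frac{\rho_j-\rho_l-1}{s_j-s_l-1},\qquad
\prod_{j<l}\frac{\rho_j-\rho_l-1}{s_j-s_l-1}\prod_{j=1}^n\frac{\rho_j+1}{s_j+1},\qquad
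\prod_{j<l}\frac{\rho_j-\rho_l+1}{s_j-s_l+1}.
\]
The first case is \cite[Theorem~2.3]{KFI}, whose variable $s_j$ is our $s_j-n+1$. In every case the normalised spherical function is $\phi_n(\lambda;a(x))$.

We now introduce the random matrices that act on $H_{N,n}$. They need not have a density.

\begin{definition}[Pivots, Factors and Spherical Transform]
\leavevmode
\begin{enumerate}
\item The pivots of $W\in\Omega_n$ are $b_j(W)=(\det W_{[2j]}/\det W_{[2j-2]})^{1/2}$, $j=1,\dots,n$, with $\det W_{[0]}=1$. For random $W$ we put
\[
\cS_W(\lambda)=\E\prod_{j=1}^nb_j(W)^{\lambda_j}.
\]
This is finite for $\lambda\in i\R^n$ and lies in $(0,\infty]$ for $\lambda\in\R^n$. We call $W$ invariant if $kWk^*$ has the law of $W$ for all $k\in K_{2n}$.
\item A factor is a random $L\times N$ matrix $g$ over $\F$, almost surely of rank at least $2n$, such that $gk$ has the law of $g$ for all $k\in K_N$. Its pivots and its spherical transform $\cS_g$ are those of $W_g=(g^*g)_{[2n]}$.
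\end{enumerate}
\end{definition}

The matrix $W_g$ is invariant. It is almost surely invertible, because a uniformly random subspace of dimension $2n$ meets a given subspace of codimension at least $2n$ trivially. Conversely, every invariant $W$ has the law of $W_g$ for $g=W^{1/2}k$, with $k$ an independent Haar matrix.

The following proof uses the triangular decomposition as in \cite[Lemma~2.4]{KFI}; compare~\cite{Ki} for complex matrices of lower rank.

\begin{lemma}[Factorization]\label{lem:fact}
Let $g$ be a factor and let $x\in H_{N,n}$ be fixed. For $\lambda\in i\R^n$ and for $\lambda\in\R^n$,
\begin{equation}\label{fact}
\E\,\phi_n(\lambda;a(gxg^*))=\cS_g(\lambda)\,\phi_n(\lambda;a(x)).
\end{equation}
\end{lemma}

\begin{proof}
By invariance we may take $x=x_0\oplus0$ with $x_0\in H_{2n,n}$. The first $2n$ columns of $g$ form a matrix $Vh$ with $V^*V=\one_{2n}$ and $h=W_g^{1/2}$. Hence $gxg^*\in H_{L,n}$ and $a(gxg^*)=a(hx_0h)$. Since $W_g$ is invariant, it suffices to prove for fixed $h\in\Omega_n$ that
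\begin{equation}\label{fact2}
\int_{K_{2n}}\phi_n(\lambda;a(hkx_0k^*h))\,dk=\phi_n(\lambda;a(x_0))\int_{K_{2n}}\prod_{j=1}^nb_j(k'h^2k'^*)^{\lambda_j}dk'.
\end{equation}
Write $k'h=tq$ with $t$ block lower triangular and $q\in K_{2n}$. For $y\in H_{2n,n}$ we have $p_{2j}(tyt^*)=|\det t_{[2j]}|\,p_{2j}(y)$. Also $|\det t_{[2j]}|$ is the product of the first $j$ pivots of $k'h^2k'^*$. Take $z$ as in~\eqref{special}, with ${\rm Re}\,z_{2j}>0$. Absorbing $q$ into $k$ gives
\[
\int_{K_{2n}}I_{2n}(z;hkx_0k^*h)\,dk=I_{2n}(z;x_0)\int_{K_{2n}}\prod_{j=1}^nb_j(k'h^2k'^*)^{\lambda_j}dk'.
\]
Insert~\eqref{main} and cancel the non-zero constant. This proves~\eqref{fact2} on an open set of $\lambda$, and both sides are entire.
\end{proof}

The inversion formulas in~\cite{KK1,KFI} concern densities. We need uniqueness for measures.

\begin{lemma}[Uniqueness]\label{lem:uniq}
A finite symmetric signed measure $\mu$ on $A_n$ is determined by the integrals $\int\phi_n(\lambda;y)\,\mu(dy)$, $\lambda\in i\R^n$.
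\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(A_n)$ be symmetric. Fourier inversion in the variables $\log y_j$ gives a Schwartz function $\hat f$ with
$\Delta(y^2)f(y)=\int_{\R^n}\hat f(\xi)\prod_jy_j^{\rho_j+i\xi_j}d\xi$.
Antisymmetrise in $y$ and divide by $\Delta(y^2)$ to obtain
\[
f(y)=\frac1{n!\,\Delta(\rho)}\int_{\R^n}\hat f(\xi)\,\Delta(\rho+i\xi)\,\phi_n(i\xi;y)\,d\xi .
\]
By continuity this also holds where $\Delta(y^2)=0$. Since $|\phi_n(i\xi;y)|\le1$, Fubini's theorem expresses $\int f\,d\mu$ through the given integrals.
\end{proof}

\section{General Results for Products with Invariant Factors}\label{sec:gen}

We first reduce the products~\eqref{intro:prod} to products of complex matrices. In subsection~\ref{sec:jpdf} we find the factors that give polynomial ensembles, and in subsection~\ref{sec:weights} we study their weights.

\subsection{Reduction to Complex Products}

To a factor $g$ we attach the complex $n\times n$ matrix
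\[
\hat g=u\,\hat a\,v,\qquad\hat a=a\big(W_g^{1/2}JW_g^{1/2}\big),
\]
where $u,v$ are independent Haar matrices in ${\rm U}(n)$. Lemma~\ref{lem:fact} with $x=J\oplus0$ gives
\begin{equation}\label{shadow}
\E\,\phi_n(\lambda;\hat a)=\cS_g(\lambda).
\end{equation}

\begin{theorem}[Complex Model]\label{thm:complex}
Let $x_0\in H_{N,n}$ and let $g_1,\dots,g_\ell$ be independent factors of compatible sizes. Put $x_m=g_mx_{m-1}g_m^*$, and take $\hat g_1,\dots,\hat g_\ell$ independent. Then the sequences
\[
\big(a(x_m)\big)_{m=1}^\ell\qquad\text{and}\qquad\big(\sigma(\hat g_m\cdots\hat g_1\,a(x_0))\big)_{m=1}^\ell
\]
have the same joint law.
\end{theorem}

\begin{proof}
Condition either sequence on its past, and let $a$ be its value at time $m-1$. The conditional mean of $\phi_n(\lambda;\cdot)$ at time $m$ is $\cS_{g_m}(\lambda)\phi_n(\lambda;a)$. For the first sequence this is~\eqref{fact}, and for the second it follows from~\eqref{prodC} and~\eqref{shadow}. By Lemma~\ref{lem:uniq} both are Markov chains with the same transition kernels.
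\end{proof}

\subsection{Joint Probability Densities}\label{sec:jpdf}

\begin{definition}[Polynomial Ensembles and Weights]
\leavevmode
\begin{enumerate}
\item A law on $A_n$ is a polynomial ensemble if it equals $\Delta(y^2)\det[\omega_c(dy_b)]_{b,c=1}^n$ for signed measures $\omega_c$ on $\R_+$ with $\int(1+y^{2n-2})\,|\omega_c|(dy)<\infty$.
\item A weight is a probability measure $\omega$ on $\R_+$. Its Mellin transform is $F(s)=\int y^s\,\omega(dy)$. We write $\omega(dy/c)$ for the image of $\omega$ under multiplication by $c>0$, and $\circledast$ for multiplicative convolution.
\end{enumerate}
\end{definition}

For $\omega_c(dy)=w_c(y)\,dy$ we recover~\eqref{intro:poly}. The next theorem is our second main result. The link between P\'olya ensembles and independent diagonal quantities is familiar from the complex case~\cite{KK1,KZ}, and the step (ii)$\Rightarrow$(iii) is the computation of \cite[Theorem~3.3]{KFI}. The main point is the converse.

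\begin{theorem}[Factors that Produce Polynomial Ensembles]\label{thm:char}
Let $n\ge2$ and let $g$ be an $L\times N$ factor over $\R$ or $\HH$. The following are equivalent.
\begin{enumerate}
\item[(i)] The pivots $b_1,\dots,b_n$ of $g$ are independent.
\item[(ii)] There is a weight $\omega$ with $F(2n-2)<\infty$ such that
\begin{equation}\label{polya}
\cS_g(\lambda)=\prod_{j=1}^n\frac{F(\lambda_j+\rho_j)}{F(\rho_j)},\qquad\lambda\in i\R^n.
\end{equation}
\item[(iii)] The law of $a(gxg^*)$ is a polynomial ensemble for every $x\in H_{N,n}$ with distinct singular values.
\item[(iv)] The law of $a(gxg^*)$ is a polynomial ensemble for two matrices $x\in H_{N,n}$ whose ordered singular values are not proportional.
\end{enumerate}
In this case $b_j$ has the law $y^{\rho_j}\omega(dy)/F(\rho_j)$. If $a=a(x)$ has distinct entries, the law of $a(gxg^*)$ is
\begin{equation}\label{jpdf}
\frac1{n!\prod_{j=1}^nF(\rho_j)}\,\frac{\Delta(y^2)}{\Delta(a^2)}\,\det\big[\omega(dy_b/a_c)\big]_{b,c=1}^n .
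\end{equation}
\end{theorem}

For $n=1$, statements (i)--(iii) and~\eqref{jpdf} hold for every factor.

\begin{proof}
Andr\'eief's identity and~\eqref{GN} give, for distinct $s_b$ with $0\le{\rm Re}\,s_b\le2n-2$,
\begin{equation}\label{andreief}
\int_{A_n}\phi_n(\lambda;y)\,\Delta(y^2)\det[\omega_c(dy_b)]=n!\,\frac{\Delta(\rho)}{\Delta(s)}\det\Big[\int y^{s_b}\omega_c(dy)\Big]_{b,c=1}^n,
\end{equation}
and the integral converges absolutely.

(i)$\Rightarrow$(ii). The integral in~\eqref{GN} has the form $\phi_n(\lambda;a)=\int\prod_j\beta_j^{\lambda_j}P_a(d\beta)$, where $P_a$ is a compactly supported probability measure on $A_n$. Since $\phi_n$ is symmetric in $s$, the measure $\prod_j\beta_j^{-\rho_j}P_a(d\beta)$ is symmetric. By~\eqref{shadow} the law of $(b_1,\dots,b_n)$ is the mixture $\E P_{\hat a}$, so it has the same property. If this law is a product $\mu_1\otimes\dots\otimes\mu_n$, the product of the Radon measures $y^{-\rho_j}\mu_j(dy)$ is therefore symmetric. Hence these measures are proportional to each other. As $\rho_n=0$, we obtain $\mu_j(dy)=y^{\rho_j}\omega(dy)/F(\rho_j)$ with $\omega=\mu_n$. This gives (ii).

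(ii)$\Rightarrow$(iii). By~\eqref{andreief}, the integral of $\phi_n(\lambda;\cdot)$ against the signed measure~\eqref{jpdf} is $\phi_n(\lambda;a)\prod_jF(s_j)/F(\rho_j)$. Lemmas~\ref{lem:fact} and~\ref{lem:uniq} identify~\eqref{jpdf} with the law of $a(gxg^*)$.

(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). Let $a,a'$ be the two sets of singular values. On the real cube $Q=(0,2n-2)^n$ put
\[
G(s)=\cS_g(s-\rho),\qquad D(s)=\Delta(s)\phi_n(s-\rho;a),\qquad D'(s)=\Delta(s)\phi_n(s-\rho;a').
\]
By~\eqref{fact} and~\eqref{andreief}, $G$ is finite wherever $\Delta(s)\ne0$. It is the Laplace transform of a positive measure. So it is finite, positive and real analytic on all of $Q$. Each of $D$, $D'$, $GD$ and $GD'$ has the form $\det[f_c(s_b)]_{b,c=1}^n$. For the first two this follows from~\eqref{GN}, with l'H\^opital's rule if singular values coincide. For the last two it follows from~\eqref{andreief}. In particular $G$ is symmetric.

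For a function $X$ on $Q$ write $X_{ij}=X(u_i,u_j,s_3,\dots,s_n)$, where $u_1,\dots,u_4\in(0,2n-2)$. Determinants of the above form obey the Pl\"ucker relation
\[
X_{12}X_{34}-X_{13}X_{24}+X_{14}X_{23}=0 .
\]
Let $v=(D_{12}D_{34},-D_{13}D_{24},D_{14}D_{23})$, and define $v'$ from $D'$ in the same way. Both vectors are orthogonal to
\begin{equation}\label{twovec}
(1,1,1)\qquad\text{and}\qquad(G_{12}G_{34},\,G_{13}G_{24},\,G_{14}G_{23}).
\end{equation}

We use the following observation twice. Suppose that a smooth, positive, symmetric function $X$ on $Q$ satisfies $X_{12}X_{34}=X_{14}X_{23}$ identically. Applying $\partial_{u_1}\partial_{u_2}$ to the logarithm gives $\partial_1\partial_2\log X=0$. By symmetry all mixed second derivatives vanish, so $\log X=\sum_j\chi(s_j)$ for a single function $\chi$.

Suppose $v$ and $v'$ were linearly dependent at every point. Their entries are non-zero when all arguments are distinct, so the observation applies to $R(s)=\phi_n(\lambda;a)/\phi_n(\lambda;a')$. By~\eqref{hom} the sum $\sum_j\chi'(s_j)$ is constant, and hence $\chi$ is affine. Analytic continuation and the normalisation at $\lambda=0$ give, for some $c>0$ and all $\lambda$,
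\[
\phi_n(\lambda;a)=c^{\sum_j\lambda_j}\phi_n(\lambda;a')=\phi_n(\lambda;ca').
\]
Lemma~\ref{lem:uniq} then shows that $a=ca'$ up to order, which was excluded.

So $v$ and $v'$ are independent on a non-empty open set, and there the vectors~\eqref{twovec} are parallel. By analyticity $G_{12}G_{34}=G_{14}G_{23}$ everywhere. Thus $G$ is a product of functions of one variable on $Q$. Fix $s^0\in Q$ and reweight the law of the pivots by $\prod_jb_j^{s^0_j-\rho_j}/G(s^0)$. The joint moment generating function of the $\log b_j$ then factorizes near the origin, so the reweighted law is a product measure. The reweighting is itself a positive product, so the original law is a product measure too.
\end{proof}

By~\eqref{prodC}, the same proof applies to $\sigma(ha)$ for a bi-unitarily invariant $h\in{\rm Gl}_\C(n)$. It shows that the P\'olya ensembles, with measures allowed as weights, are the only such $h$ with property (iv).

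\begin{corollary}[A Factor times a Polynomial Ensemble]
Let $g$ satisfy~\eqref{polya}. Let $x\in H_{N,n}$ be independent of $g$, with $a(x)$ a polynomial ensemble given by $\omega_1,\dots,\omega_n$. Then $a(gxg^*)$ has the law
\[
\frac{\Delta(y^2)}{\prod_jF(\rho_j)}\det\big[(\omega\circledast\omega_c)(dy_b)\big]_{b,c=1}^n .
\]
\end{corollary}

\begin{proof}
Integrate~\eqref{jpdf} over $a$ with Andr\'eief's identity.
\end{proof}

When the weights have densities, these laws have the form treated in \cite[Section~3.2]{KFI}. The bi-orthogonal functions and kernels found there therefore apply to them.

We now compare (i) with the hypothesis of~\cite{KFI}. Let $P$ be a density on ${\rm Gl}_\R(2n)$ that is invariant under ${\rm O}(2n)$ on both sides. For $\zeta=\diag(\zeta_1,\dots,\zeta_n)$ with $\zeta_j\in{\rm Gl}_\R(2)$, put
\[
\mathcal TP(\zeta)=\prod_j|\det\zeta_j|^{2(n-j)}\int P(t\zeta)\,dt,
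\]
where $t$ runs over the block lower triangular matrices with diagonal blocks $\one_2$. The density is called factorizing if $\mathcal TP(\zeta)=\prod_jf(\zeta_j)$ for some $f$. This implies (ii), by \cite[Proposition~3.1]{KFI}.

\begin{proposition}[The Class is Strictly Larger]
For every $n\ge2$ there is a smooth, positive, bi-invariant density on ${\rm Gl}_\R(2n)$ that satisfies (i)--(iv) and is not factorizing.
\end{proposition}

\begin{proof}
Let $d_1(g),\dots,d_{2n}(g)$ be the diagonal entries of the lower triangular Cholesky factor of $gg^T$. For bi-invariant $\chi\in C_c^\infty({\rm Gl}_\R(2n))$ put $\hat\chi(\tau)=\int\chi(g)\prod_md_m(g)^{\tau_m}dg$. By the Harish-Chandra isomorphism \cite[Chapter~XIV]{FK}, multiplication of $\hat\chi$ by a real polynomial symmetric in the variables $\tau_m-m$ is effected by a real invariant differential operator. Apply the operator belonging to
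\[
\prod_{l\ne m}\big((\tau_l-l)-(\tau_m-m)-1\big)
\]
to a non-zero, non-negative bi-invariant test function. We obtain a real test function $\chi$ with $\hat\chi\not\equiv0$ and with $\hat\chi(\tau)=0$ whenever $\tau_1=\tau_2$.

Let $P_0$ be the standard Gaussian density, for which $\mathcal TP_0$ is a positive product. For small $\epsilon>0$ the function $P=P_0+\epsilon\chi$ is a positive probability density. For bi-invariant $g$ the matrices $gg^T$ and $g^Tg$ have the same law. So the spherical transforms of $P$ and $P_0$ differ by $\epsilon\hat\chi(\lambda_1,\lambda_1,\dots,\lambda_n,\lambda_n)=0$, and $P$ satisfies (ii).

Suppose $P$ were factorizing. As $\mathcal T\chi$ has compact support, the two products $\mathcal TP$ and $\mathcal TP_0$ agree as soon as one $\zeta_j$ is large. Fixing large $\zeta_2,\dots,\zeta_n$ shows that their one-variable factors are proportional, and hence $\mathcal T\chi=0$. But in the decomposition $g=t\zeta k$ we have $d_m(g)=d_m(\zeta)$, and the Jacobian depends only on $\zeta$. So $\hat\chi$ is an integral of $\mathcal T\chi$ and vanishes, a contradiction.
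\end{proof}

\subsection{Admissible Weights}\label{sec:weights}

\begin{definition}[Admissible Weights]
Let $\omega$ be a weight with $F(2n-2)<\infty$. It is $n$-admissible over $\F$ if the right hand side of~\eqref{polya} equals $\cS_W(\lambda)$ for some invariant $W\in\Omega_n$. It is $n$-admissible over $\C$ if that expression equals $\E\,\phi_n(\lambda;\sigma(h))$ for some random $h\in{\rm Gl}_\C(n)$.
\end{definition}

The second notion describes the weights of the complex P\'olya ensembles. By~\eqref{shadow} it is implied by the first.

\begin{lemma}[Building Blocks]\label{lem:blocks}
Fix $n$ and $\F$.
\begin{enumerate}
\item[(a)] Point masses are $n$-admissible. So is, for every $\alpha>0$, the weight with
\[
F(s)=\frac{\alpha}{s+\alpha}\quad(\F=\R),\qquad F(s)=\frac{\alpha(\alpha+1)}{(s+\alpha)(s+\alpha+1)}\quad(\F=\HH).
\]
\item[(b)] If $W\in\Omega_n$ is invariant and $h$ is an independent invertible matrix over $\F$, then $\cS_{hWh^*}=\cS_{hh^*}\cS_W$. Hence the $n$-admissible weights are closed under $\circledast$.
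\item[(c)] Let $\omega$ be a weight with $F(2n-2)<\infty$. If $F$ is the pointwise limit on $0\le{\rm Re}\,s\le2n-2$ of Mellin transforms of $n$-admissible weights, then $\omega$ is $n$-admissible.
\end{enumerate}
\end{lemma}

The matrices used for (a) interpolate the corank one truncations of Haar matrices; compare~\cite{AS}.

\begin{proof}
(a) Scalar matrices give the point masses. For the other weights take $W=\one_{2n}-\tau uu^*$, where $u$ is a uniform unit vector in $\R^{2n}$ or $\HH^n$. The variable $\tau$ is independent of $u$, with law ${\rm Beta}(n,\alpha/2)$ or ${\rm Beta}(2n,\alpha)$, respectively. Let $q_j$ be the squared length of the $j$th pair of real coordinates, or of the $j$th quaternion coordinate, of $u$. Then $(\tau q_1,\dots,\tau q_n,1-\tau)$ has the Dirichlet law with parameters $(1,\dots,1,\alpha/2)$ or $(2,\dots,2,\alpha)$. The quantity $1-\tau(q_1+\dots+q_j)$ equals $(b_1\cdots b_j)^2$ over $\R$ and $b_1\cdots b_j$ over $\HH$. By the stick-breaking property of Dirichlet laws the pivots are independent, with
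\[
b_j^2\sim{\rm Beta}\big((\alpha+\rho_j)/2,\,1\big)\quad(\F=\R),\qquad b_j\sim{\rm Beta}(\alpha+\rho_j,\,2)\quad(\F=\HH).
\]
Their moments give~\eqref{polya}.

(b) Write $h=tq$ as in Lemma~\ref{lem:fact}. Then $b_j(hWh^*)=b_j(hh^*)\,b_j(qWq^*)$, and $qWq^*$ is a copy of $W$ independent of $h$. For the last claim take $h$ to be the square root of an invariant matrix, so that $hWh^*$ is invariant.

(c) For $n=1$ every weight is admissible, by taking $W=b\one_2$. Let $n\ge2$ and choose invariant matrices for the approximating weights. By L\'evy's theorem their pivots converge in law on $A_n$. It suffices to show that the matrices are tight in $\Omega_n$, since any limit point is invariant and has the required pivots.

Write such a matrix, in law, as $W=k\diag(w)k^*$ with $w_1\ge\dots\ge w_{2n}$ and $k$ an independent Haar matrix. The Cauchy--Binet formula gives $b_1^2\ge w_1w_2|\det k_{[2]}|^2$, and $\det k_{[2]}\neq0$ almost surely. So $w_1w_2$ is bounded in probability along the sequence. The determinant $\det W=\prod_jb_j^2$ is bounded away from zero in probability. From $\det W\le(w_1w_2)w_2^{2n-2}$ the same holds for $w_2$, and so $w_1$ is bounded in probability. Finally $\det W\le w_1^{2n-1}w_{2n}$ keeps $w_{2n}$ away from zero.
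\end{proof}

We recall Schoenberg's theorem~\cite{Sch}. A probability density $f$ on $\R$ is a P\'olya frequency function if $\det[f(t_b-t'_c)]_{b,c=1}^n\ge0$ for all $n$ and all decreasing $t,t'\in\R^n$. In that case $\int e^{st}f(t)\,dt$ equals
\begin{equation}\label{schoenberg}
e^{\gamma s^2+\delta s}\prod_{\alpha\in\Lambda}\frac{e^{s/\alpha}}{1+s/\alpha},\qquad\gamma\ge0,\quad\delta\in\R,\quad\sum_{\alpha\in\Lambda}\alpha^{-2}<\infty,
\end{equation}
on the largest open vertical strip around $0$ free of poles. Here $\Lambda$ is a countable, possibly finite or empty, multiset of non-zero reals.

The following is our third main result. Removing poles one at a time, as we do for part (b), is an idea of Aissen, Schoenberg and Whitney~\cite{ASW}, used also by Matveev~\cite{Ma}. Here it is carried out by letting a random matrix drop in rank.

\begin{theorem}[Weights that Occur in Every Dimension]\label{thm:class}
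Let $\omega$ be a weight with Mellin transform $F$.
\begin{enumerate}
\item[(a)] It is $n$-admissible over $\R$ for all $n$ if and only if $F$ has the form~\eqref{schoenberg} with $\Lambda\subset\R_+$.
\item[(b)] It is $n$-admissible over $\HH$ for all $n$ if and only if $F$ has the form~\eqref{schoenberg} with $\Lambda\subset\R_+$, and $\Lambda$ can be partitioned into pairs $\{\alpha,\alpha+1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Parts (a) and (b) of Lemma~\ref{lem:blocks} cover finite $\Lambda$ with $\gamma=0$, and part (c) extends this to infinite $\Lambda$. The factor $e^{\gamma s^2}$ is a limit of finite products. Over $\R$ take $l$ copies of $\alpha$, with $\alpha\to\infty$ and $l/\alpha^2\to2\gamma$. Over $\HH$ take $l$ copies of $\{\alpha,\alpha+1\}$, with $l/\alpha^2\to\gamma$.

\emph{Necessity of~\eqref{schoenberg}.} Let $\omega$ be $n$-admissible for all $n$ over either field, and let $\epsilon>0$. The weight with Mellin transform $e^{\epsilon s^2}F(s)$ is then also $n$-admissible for all $n$. It has a continuous density $f_\epsilon$ in the variable $t=\log y$. The measure~\eqref{jpdf} is non-negative, so $f_\epsilon$ is a P\'olya frequency function. Hence $F$ has the form~\eqref{schoenberg} with $\gamma\ge-\epsilon$. The parameters are determined by $F$, so $\gamma\ge0$. All positive moments of $\omega$ are finite, so $\Lambda\subset\R_+$.

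\emph{Necessity of the pairing.} Let $\F=\HH$, suppose $\Lambda$ is non-empty, and put $\alpha=\min\Lambda$. Then $F(-t)$ is finite for $t<\alpha$ and tends to infinity as $t\uparrow\alpha$. Fix $n\ge2$ and an invariant $W\in\Omega_n$ with weight $\omega$. For $0<t<\alpha$ let $W_t$ have the law of $W$ reweighted by $(\det W)^{-t/2}=\prod_jb_j^{-t}$. It is invariant, and its pivots are independent with
\[
\E\,b_j(W_t)^{\lambda}=\frac{F(\lambda+\rho_j-t)}{F(\rho_j-t)} .
\]
Let $t\uparrow\alpha$. For $j<n$ we have $\rho_j\ge2$, so $b_j$ converges in law on $\R_+$. On the other hand $\E b_n\to0$. Since $(W_t)_{[2]}=b_1\one_2$, invariance gives $\E\Tr W_t=2n\,\E b_1$, which stays bounded. Along a subsequence, $W_t$ therefore converges in law to an invariant positive semi-definite matrix $W_*$. Almost surely $\det W_*=0$ and $(W_*)_{[2n-2]}$ is invertible. So $W_*$ has rank $2n-2$.

In law we can write $W_*=k(W'\oplus0)k^*$, with $W'\in\Omega_{n-1}$ invariant and $k$ an independent Haar matrix. Then $(W_*)_{[2n-2]}=hW'h^*$ with $h=k_{[2n-2]}$. We have $hh^*=\one_{2n-2}-vv^*$, where $v$ consists of $n-1$ coordinates of a uniform unit vector in $\HH^n$. This is the matrix of Lemma~\ref{lem:blocks}(a) in $\Omega_{n-1}$ with parameter $2$. Put $\rho'_j=\rho_j-2$. Lemma~\ref{lem:blocks}(b) gives, for imaginary $\lambda$,
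\[
\cS_{W'}(\lambda)=\prod_{j=1}^{n-1}\frac{\tilde F(\lambda_j+\rho_j')}{\tilde F(\rho_j')},\qquad
\tilde F(s)=\frac{(s+2)(s+3)}6\,\frac{F(s+2-\alpha)}{F(2-\alpha)} .
\]
So the pivots of $W'$ are independent. The law $\tilde\omega$ of the last one has Mellin transform $\tilde F$ on the imaginary axis, whatever the value of $n$. By Theorem~\ref{thm:char}, $\tilde\omega$ is admissible over $\HH$ in every dimension.

It follows that the meromorphic function $\tilde F$ has the form~\eqref{schoenberg}, and so has no zeros. The factor $s+3$ must cancel a pole, which means that $\alpha+1\in\Lambda$. The multiset of $\tilde F$ is obtained from $\Lambda$ by removing one pair $\{\alpha,\alpha+1\}$ and translating by $2-\alpha$. We can now repeat the argument with $\tilde\omega$. Each step removes the smallest remaining element, and $\Lambda$ has finitely many elements in any bounded set. Hence every element is eventually paired.
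\end{proof}

So every P\'olya frequency function with the required moments is realised by real matrices. In a fixed dimension there are further complex P\'olya ensembles, and not all of them have a real counterpart.

\begin{theorem}[Comparison in a Fixed Dimension]\label{thm:finite}
The $n$-admissible weights over $\R$ and over $\C$ coincide if and only if $n\le2$. For $n\ge3$ they differ even among weights with a smooth density.
\end{theorem}

\begin{proof}
Let $h$ be real symmetric with positive eigenvalues $c',c,\dots,c$. Then
\begin{equation}\label{spike}
a(hkJk^Th)=(cc',c^2,\dots,c^2)\qquad\text{for all }k\in{\rm O}(2n).
\end{equation}
Indeed, if $u$ is an eigenvector for $c'$, the plane spanned by $u$ and $kJk^Tu$ and its orthogonal complement are invariant under both $h$ and $kJk^T$. For $n=2$, random $c$ and $c'$ therefore produce any prescribed law of $\hat a$. With~\eqref{shadow} this proves the claim for $n=2$. The case $n=1$ is trivial.

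Let $n\ge3$ and work in the variables $t=\log y$. Let $\omega$ have density proportional to $f(t)=\sin^{n-2}t$ on $[0,\pi]$, with $f=0$ elsewhere. This is a classical P\'olya frequency function of finite order.

\emph{The weight is $n$-admissible over $\C$.} Let $\mathcal L$ be the monic differential operator of order $n-1$ that annihilates $e^{i(n-2-2l)t}$, $l=0,\dots,n-2$. With derivatives in the sense of distributions, put
\[
\eta_c=f^{(c-1)}(t)\,dt\quad(c<n),\qquad\eta_n=\frac{\mathcal Lf}{(n-2)!}=\delta_0+(-1)^{n-1}\delta_\pi,\qquad\mu=\Delta(e^{2t})\det[\eta_c(dt_b)].
\]
The Laplace transform of $\eta_c$ is $F$ times a polynomial of exact degree $c-1$. By~\eqref{andreief}, $\int\phi_n\,d\mu$ is a non-zero constant times $\prod_jF(s_j)$.

On the sector $t_1>\dots>t_n$, expand the determinant along its last column. There is one term with $t_n=0$ and one with $t_1=\pi$, and both carry a plus sign. On $(0,\pi)$ the functions $f,\dots,f^{(n-2)}$ span the same space as the exponentials above. So in both terms the minor is the same non-zero constant times $\prod_{b<b'}\sin(t_b-t_{b'})$, taken over the other $n-1$ variables. Thus a multiple of $\mu$ is a probability measure, and $\omega$ is $n$-admissible over $\C$. This probability measure has two properties:
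\begin{enumerate}
\item[(P1)] almost surely the $t_j$ are distinct and lie in $[0,\pi]$;
\item[(P2)] with positive probability, $\min_jt_j=0$ and $\sum_jt_j>(n-1)\pi/2$.
\end{enumerate}

\emph{The weight is not $n$-admissible over $\R$.} Suppose it were. By~\eqref{shadow} and Lemma~\ref{lem:uniq}, the measure above would be the law of $t(k)=\log a(hkJk^Th)$. Here $h=\diag(e^{l_1},\dots,e^{l_{2n}})$ is random with $l_1\le\dots\le l_{2n}$, and $k$ is an independent Haar matrix. By Fubini's theorem, (P1) and (P2) hold for some fixed $h$. Taking determinants gives $\sum_ml_m=\sum_jt_j>(n-1)\pi/2$. By continuity $t(k)\in[0,\pi]^n$ for all $k$.

The real analytic function $\det(hkJk^Th-i\one_{2n})$ of $k$ vanishes on a set of positive measure. It is unchanged under $k\mapsto\diag(-1,1,\dots,1)k$, so it vanishes on both components of ${\rm O}(2n)$. Hence $t(k)$ always has a zero entry. Now let $k$ run over the permutation matrices. We find that $0\le l_m+l_{m'}\le\pi$ for $m\ne m'$, and that every perfect matching of the indices contains a pair with sum zero.

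In particular $l_1+l_2=0$, and $l_m+l_{2n+1-m}=0$ for some $m\le n$. By the ordering, $l_m=l_1$ and $l_{2n+1-m}=l_2$. If $m=1$, then $l_2=\dots=l_{2n}$, and~\eqref{spike} contradicts (P1) since $n\ge3$. If $m\ge2$, then $l_1=\dots=l_{n+1}=0$. The remaining $n-1\ge2$ numbers have pairwise sums at most $\pi$. Their total is thus at most $(n-1)\pi/2$, which is again a contradiction.

Finally, the weights with Mellin transform $e^{\epsilon s^2}F(s)$ have smooth densities. They are $n$-admissible over $\C$ by Theorem~\ref{thm:class} and~\eqref{prodC}. By Lemma~\ref{lem:blocks}(c) they are not $n$-admissible over $\R$ for small $\epsilon>0$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $x\in H_{N,n}$ has distinct singular values $a$, and $L\ge2n$. We put $\nu=L-2n$ for $\F=\R$ and $\nu=L-2n+1$ for $\F=\HH$. In the real case $L$ and $N$ may have either parity.

\subsection{Products with Ginibre Matrices}

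Let $g$ be $L\times N$ with density proportional to $e^{-\Tr g^*g/2}$. Gram--Schmidt orthogonalisation of its columns shows that the pivots are independent. Over $\HH$, $b_j$ has the law ${\rm Gamma}(L-2j+2)$. Over $\R$, it is a product of independent $\chi$ variables with $L-2j+2$ and $L-2j+1$ degrees of freedom, which is ${\rm Gamma}(L-2j+1)$ by the duplication formula. In both cases $\omega(dy)=y^\nu e^{-y}dy/\nu!$, and~\eqref{jpdf} has the density
\[
\frac1{n!\prod_j(\nu+\rho_j)!}\,\frac{\Delta(y^2)}{\Delta(a^2)}\,\frac{\det y^\nu}{\det a^{\nu+1}}\det\big[e^{-y_b/a_c}\big]_{b,c=1}^n .
\]
This is the Gaussian case studied in~\cite{De,FILZ}.

\subsection{Products with Truncated Orthogonal and Symplectic Matrices}

\begin{corollary}[JPDF with a Truncated Haar Matrix]
Let $g$ be the upper left $L\times N$ block of a Haar matrix in $K_M$, where $M>L$ and $M\ge N$. Then $a(gxg^*)$ has the law~\eqref{jpdf} with
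\[
\omega(dy)\propto y^\nu(1-y)^{M-L-1}dy\quad\text{on }(0,1),\qquad F(s)=\prod_{l=\nu+1}^{\nu+M-L}\frac l{l+s}.
\]
\end{corollary}

\begin{proof}
We have $gxg^*=(k(x\oplus0)k^*)_{[L]}$. Over $\R$, apply~\eqref{step1} in the dimensions $M,M-1,\dots,L+1$. Over $\HH$, Proposition~\ref{prop:BC} reduces the problem to the real one with $M+1$ and $L+1$ in place of $M$ and $L$. Comparison with~\eqref{fact} gives~\eqref{polya} with the stated $F$.
\end{proof}

For $\F=\R$, $N=2n$ and even $L$ this agrees with \cite[Corollary~4.2]{KFI}. The condition $M\ge L+N$, under which $g$ has a density, is not needed.

\subsection{Real and Quaternion Models of Complex Ensembles}

The square complex Ginibre ensemble has $F(s)=\Gamma(1+s/2)$, so that $\Lambda=\{2,4,6,\dots\}$. By Theorem~\ref{thm:class}, for every $n$ there is a real factor $g$ for which $\hat g$ is a single complex Ginibre matrix. Since $\Lambda$ contains no pair at distance one, there is some $n$ for which no quaternion factor has this property. In contrast, the log-normal weight $F(s)=e^{\gamma s^2}$ occurs over both fields in all dimensions.

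\section{Conclusions}\label{sec:concl}

The Gelfand--Naimark function governs the products $gxg^*$ on ${\rm o}(N)$ and ${\rm usp}(N)$ in every dimension and rank. An invariant factor produces polynomial ensembles exactly when its pivots are independent, and Theorem~\ref{thm:class} lists the weights available in all dimensions.

Two questions remain open here. The first is to describe the $n$-admissible weights for a fixed $n$. By Theorem~\ref{thm:finite}, the real answer for $n\ge3$ differs from the complex one. The second concerns the direct map between the real and complex products sought in~\cite{KFI}. Theorem~\ref{thm:complex} builds the complex factors from the real or quaternion ones, but the resulting identity holds in law and not for each realisation.

\appendix
\section{Appendix}\label{app}

We prove Theorem~\ref{thm:main} by deleting one row and column at a time. The laws of the corners are known, see~\cite{De}. We derive what we need in a form suited to $\phi_n$.

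\subsection{A corank one projection of a real antisymmetric matrix}

We use a special case of the Dixon--Anderson density \cite[Section~4.2]{Fo}. Let $a_1>\dots>a_n>a_{n+1}=0$ and $\kappa>0$. Let $(q_0,q_1,\dots,q_n)$ have the Dirichlet law with parameters $(\kappa/2,1,\dots,1)$. Then the roots of
\begin{equation}\label{secular}
\frac{q_0}\xi+\sum_{j=1}^n\frac{q_j}{\xi-a_j^2}=0
\end{equation}
have the density
\begin{equation}\label{DA}
\frac{\Gamma(n+\kappa/2)}{\Gamma(\kappa/2)}\,\frac{\Delta(\xi)\prod_c\xi_c^{\kappa/2-1}}{\Delta(a^2)\prod_ca_c^\kappa},\qquad a_{c+1}^2<\xi_c<a_c^2\quad(c=1,\dots,n).
\end{equation}

\begin{proposition}\label{prop:step}
Let $\F=\R$ and $N\ge3$, and let $x\in H_{N,n}$ have distinct singular values $a$. Let $a'$ be the singular values of $(kxk^T)_{[N-1]}$, with $k$ a Haar matrix. They are almost surely distinct. If $N>2n$, there are $n$ of them, and for ${\rm Re}\,\lambda_j\ge0$
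\begin{equation}\label{step1}
\E\,\phi_n(\lambda;a')=\phi_n(\lambda;a)\prod_{j=1}^n\frac{N-2j}{N-2j+\lambda_j}.
\end{equation}
If $N=2n$, there are $n-1$ of them, and for $\lambda\in\C^{n-1}$
\begin{equation}\label{step2}
\E\,\phi_{n-1}(\lambda;a')=\phi_n((\lambda,0);a).
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa=N-2n$ and $u=k^Te_N$, a uniform unit vector. Let $q_0$ be the squared length of its projection onto $\ker x$. Let $q_j$ be that of its projection onto the invariant plane belonging to $a_j$. These variables have the Dirichlet law with parameters $(\kappa/2,1,\dots,1)$, where $q_0=0$ if $\kappa=0$. Cramer's rule gives
\[
\frac{\det(t-(kxk^T)_{[N-1]})}{\det(t-x)}=u^T(t-x)^{-1}u=\frac{q_0}t+\sum_{j=1}^n\frac{q_j\,t}{t^2+a_j^2}.
\]
Setting $t^2=-\xi$, we see that the squares of the $a'_c$ are the roots of~\eqref{secular}. They strictly interlace the $a_j^2$.

Let $\kappa=0$. The same application of Cramer's rule shows that~\eqref{secular} also describes the eigenvalues of $(va^2v^*)_{[n-1]}$, for a Haar matrix $v\in{\rm U}(n)$. This corner is ${\rm U}(n-1)$-invariant. Conditioning on its eigenvalues in the integral~\eqref{GN}, with $\lambda_n=0$, gives~\eqref{step2}.

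Let $\kappa>0$. By continuity we may assume that the $s_b$ are distinct. The factor $\Delta(\xi)$ in~\eqref{DA} cancels the denominator of $\phi_n(\lambda;\sqrt\xi)$. Integrating column by column, and then adding to each column all later ones, gives
\[
\int\det\big[\xi_c^{(s_b+\kappa)/2-1}\big]d\xi=\det\big[a_c^{s_b+\kappa}-a_{c+1}^{s_b+\kappa}\big]\prod_{b=1}^n\frac2{s_b+\kappa}=\det\big[a_c^{s_b+\kappa}\big]\prod_{b=1}^n\frac2{s_b+\kappa}.
\]
Now $\Gamma(n+\kappa/2)/\Gamma(\kappa/2)=\prod_j\frac{\rho_j+\kappa}2$ and $\rho_j+\kappa=N-2j$. This yields~\eqref{step1}.
\end{proof}

\subsection{The quaternion projection}

\begin{proposition}\label{prop:BC}
Let $l\ge2$, and let $x\in{\rm usp}(2l)$ and $\tilde x\in{\rm o}(2l+1)$ have the same singular values. For Haar matrices $k$ and $\tilde k$, the singular values of $(kxk^*)_{[2l-2]}$ and of $(\tilde k\tilde x\tilde k^T)_{[2l-1]}$ have the same law.
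\end{proposition}

\begin{proof}
In this proof we pad lists of singular values with zeros. The Harish-Chandra integrals of ${\rm USp}(2l)$ and ${\rm O}(2l+1)$ coincide, see~\cite{HC} and \cite[Section~1]{FILZ}. Namely, if $x$ and $y$ have singular values $a$ and $c$, then for both groups
\[
\int e^{\frac i2\Tr kxk^*y}\,dk=B_l(a,c):={\rm const}\cdot\frac{\det[\sin a_jc_{j'}]_{j,j'=1}^l}{\Delta(a^2)\Delta(c^2)\prod_ja_jc_j},
\]
extended by continuity and normalised by $B_l(0,0)=1$. Take $y=y'\oplus0$, with $y'$ of the size of the corner. The corner is invariant under the smaller group. So in both cases its singular values $a'$ satisfy $\E B_{l-1}(a',c')=B_l(a,(c',0))$ for all $c'$. The left hand side is the Fourier transform of the invariant law on ${\rm o}(2l-1)$ with singular values $a'$. It therefore determines the law of $a'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

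The integral $I_N(z;x)$ depends only on $a=a(x)$, and we write it as $I_N(z;a)$. Since the $p_m(kxk^*)$ are almost surely positive, it is continuous on $A_n$ by dominated convergence. We may thus assume that the $a_j$ are distinct.

Let $\F=\R$. For $N=2$ both sides of~\eqref{main} equal $a_1^{z_2}$. For $N\ge3$ we have $p_N(kxk^T)=\det a$. The other $p_m$ are the corresponding functions of the corner $(kxk^T)_{[N-1]}$. This remains true for $N=2n$, where the rank drops, because then $r_m\le n-1$ for $m<N$. The corner is ${\rm O}(N-1)$-invariant, so
\begin{equation}\label{rec}
I_N(z;a)=(\det a)^{z_N}\,\E\,I_{N-1}(z_2,\dots,z_{N-1};a').
\end{equation}
Apply the induction hypothesis, whose spectral parameters are $\lambda_j-z_N=z_{2j}+\dots+z_{N-1}$. If $N>2n$, then~\eqref{step1} supplies exactly the factor with $m=N$ in~\eqref{CR}. If $N=2n$, then $C^\R_{2n,n}=C^\R_{2n-1,n-1}$, and~\eqref{step2} appends the parameter $\lambda_n-z_N=0$. In both cases~\eqref{hom} absorbs $(\det a)^{z_N}$ and restores the parameters $\lambda_j$. This proves~\eqref{main} over $\R$.

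For $\F=\HH$, the recursion~\eqref{rec} holds with $N-2$ in place of $N-1$. Compare it with two steps of the real recursion for $I_{N+1}(z';a)$, where $z'_{N+1}=z_N$ and $z'_N=0$. By Proposition~\ref{prop:BC} the two recursions are identical. For $N=2$ both integrals equal $a_1^{z_2}$. Hence the quaternion integral $I_N(z;a)$ equals the real integral $I_{N+1}(z';a)$. The exponents $z$ and $z'$ define the same $\lambda$, which completes the proof. \qed

\end{document}
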